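\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ee}{\mathrm{e}}

\title{Approximating Unrelated Machine Weighted Completion Time with Release Dates: Better Ratios and Explicit Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of total weighted completion time on unrelated machines when jobs have release dates. The approximation ratio without release dates has been improved many times in the last decade. With release dates, the best known ratios date from 2016: $1.8786$ for non-preemptive scheduling, and $1.99971$ when preemption is allowed but migration is not.

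We obtain the ratios $1.85$ and $1.59+\epsilon$ for these two problems. Both algorithms round the same compact linear program, independently for each job, and both are analyzed through one estimate on the backlog of a machine. We also show that independent rounding cannot achieve $1.75$ in the non-preemptive case. Since $1.5$ is its known limit in the preemptive case, each of our ratios is within $0.1$ of the best that this kind of rounding can give.

On the negative side, we prove that the non-preemptive problem is NP-hard to approximate within $1.11$. We also prove that the basic problem, with no release dates and machine-independent weights, is NP-hard to approximate within $33/32-\epsilon$. Previously these problems were known only to be APX-hard. None of the proofs needs computer assistance.
\end{abstract}

\section{Introduction}

In unrelated machine scheduling with release dates, the input consists of a set $J$ of jobs and a set $M$ of machines. Job $j$ has a weight $w_j>0$. On machine $i$, it has a processing time $p_{ij}\in\mathbb{Q}_{>0}\cup\{\infty\}$ and a release date $r_{ij}\ge 0$. Each job has to be assigned to one machine $i$ and processed there for $p_{ij}$ units of time, none of them before $r_{ij}$. A machine handles one job at a time. The objective is to minimize $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$. In the \emph{non-preemptive} problem, a job runs in a single interval. In the \emph{preemptive} problem, it may be interrupted and resumed later on the same machine. If all release dates are $0$, preemption does not help, and we call the resulting problem the \emph{basic} problem.

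All three problems are APX-hard \cite{HSW01}. Independent rounding of linear or convex programs gives the ratio $1.5$ for the basic problem and the ratio $2$ with release dates \cite{SS02,Sku01}. Schuurman and Woeginger \cite{SW99} asked whether these two bounds could be beaten.

For the basic problem, Bansal, Srinivasan and Svensson \cite{BSS21} were the first to go below $1.5$. Further work on negatively correlated rounding \cite{Li20,IS20,IL23,Har25,HLRV26} brought the ratio down to about $1.39$. Li \cite{Li25} then obtained $1.36+\epsilon$ by iterative rounding, and Tong and Xu \cite{TX26} sharpened the analysis of his algorithm to $1.3168+\epsilon$.

Much less has happened with release dates. Im and Li \cite{IL16} gave the ratios $1.8786$ for the non-preemptive problem and $1.99971$ for the preemptive one, and we know of no later improvement. Nor do we know of a lower bound, for any of the three problems, that goes beyond APX-hardness.

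\subsection{Our Results}

We improve both ratios for release dates. The larger gain is in the preemptive case.

\begin{theorem}\label{thm:pmtn}
For every constant $\epsilon>0$, the preemptive problem has a polynomial time randomized $(1.59+\epsilon)$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:nonpmtn}
The non-preemptive problem has a polynomial time randomized $1.85$-approximation algorithm. The guarantee holds even against the optimum preemptive schedule.
\end{theorem}

Both theorems remain true when weights depend on the machine. Both algorithms use \emph{independent rounding}: given a fractional assignment, each job picks its machine according to its own fractions, independently of the other jobs. This method cannot beat $1.5$ even for the basic problem \cite{BSS21}. For the non-preemptive problem we prove a stronger limit.

\begin{theorem}\label{thm:barrier}
There is an instance of the non-preemptive problem, together with a convex combination of its optimum assignments, on which independent rounding has expected cost greater than $1.75\cdot\opt$. This holds even if every machine is sequenced optimally after the rounding.
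\end{theorem}

Finally, we give explicit inapproximability bounds.

\begin{theorem}\label{thm:hard}
For every constant $\epsilon>0$, it is NP-hard to approximate the basic problem within $33/32-\epsilon$. It is NP-hard to approximate the non-preemptive problem within $1.11$, even if every job $j$ has a single release date $r_j$ and $p_{ij}\in\{p_j,\infty\}$.
\end{theorem}

These results fall short of the main goal in this area, which is to determine the best possible ratios. Wide gaps remain for all three problems. For the basic problem, our contribution is the lower bound only.

\subsection{Overview of Our Algorithms and Analysis}

Our linear program gives every job a distribution over \emph{options}. An option specifies a machine, a deadline, and a rate at which the job is processed at each moment. The expected total rate on a machine never exceeds $1$. Every job samples an option and a random offset $\theta$. Its \emph{key} is the time at which the option has processed a $\theta$ fraction of it. The non-preemptive algorithm runs jobs in the order of their keys, and starts no job before its key. The preemptive algorithm uses the keys as priorities.

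This framework is due to Schulz and Skutella \cite{SS02}. Non-uniform offsets were used on a single machine in \cite{CMNS01,GQSSW02}, and on unrelated machines by Im and Li \cite{IL16}. Our non-preemptive algorithm is essentially that of \cite{IL16}, with a different offset distribution.

Suppose a job has key $t$. Its delay is the total size of the jobs with smaller keys, minus the work done on them before time $t$. So we need a lower bound on that work. At a given moment, let $m$ be the expected total rate of the relevant options. By independence, the machine can be credited with work at an expected rate of at least $1-\ee^{-m}$.

Im and Li introduced a credit of this kind for the non-preemptive problem, and bounded it below by $(1-1/\ee)m$. We make two changes.

First, we keep the function $1-\ee^{-m}$. The capacity constraint of the LP says that the rates form a sub-probability vector, so Jensen's inequality splits the credit among the options. The condition on the offset distribution then becomes a one-dimensional inequality, which we solve with equality.

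Second, in the preemptive case a job may run as soon as it is released, whatever its key. We therefore credit all the processing that the sampled options do before $t$, including the part done before their own keys. We also credit the processing of the job being analyzed. This is what brings the preemptive ratio close to $1.5$.

Both hardness results start from H{\aa}stad's theorem on linear equations \cite{Has01}. A variable is represented by a large job that blocks one of two machines. Small jobs represent the assignments that violate an equation. Gadgets of this type were used by Chakrabarty and Goel \cite{CG10} for budgeted allocation, and by Garg, Hoefer and Mehlhorn \cite{GHM24} for Nash social welfare.

With release dates, a schedule has another choice: it can postpone a large job to let the small ones through. We release small jobs at many different times, with weights chosen so that postponing gains nothing.

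\subsection{Other Related Work}

Approximation schemes are known for identical machines and for a constant number of unrelated machines, also with release dates \cite{Afr99}. For the basic problem with uniform Smith ratios, Kalaitzis, Svensson and Tarnawski \cite{KST17} achieved the ratio $(1+\sqrt2)/2+\epsilon$. They also showed that the configuration LP has an integrality gap of at least $1.08$. Sitters \cite{Sit17} studied the preemptive problem in which jobs may migrate between machines. That is a different problem, and we do not consider it.
\medskip

\noindent{\bf Organization}\ \ Section~\ref{sec:alg} presents the linear program and the two algorithms. Section~\ref{sec:bound} bounds the expected completion time of a job for an arbitrary offset distribution. Section~\ref{sec:ratio} chooses the distributions and proves Theorems~\ref{thm:pmtn} and~\ref{thm:nonpmtn}. Theorem~\ref{thm:barrier} is proved in Section~\ref{sec:barrier}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:discuss} lists open problems.

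\section{Rounding for Weighted Completion Time with Release Dates}\label{sec:alg}

In Sections~\ref{sec:alg} to~\ref{sec:ratio} we allow machine-dependent weights $w_{ij}$. We write $\opt$ for the cost of the optimum \emph{preemptive} schedule, which is at most the non-preemptive optimum.

\subsection{Linear Program}

Fix $\epsilon>0$. Let $p_{\min}$ be the smallest processing time. Let $T$ be the largest release date plus the sum of all finite processing times. Some optimum schedule ends by time $T$.

Let $0=t_0<t_1<\dots<t_L$ consist of $0$, all release dates, and the numbers $p_{\min}(1+\epsilon)^k$ for $k=0,1,\dots$, up to the first one that is at least $T$. The $b$-th \emph{block} is the interval $(t_{b-1},t_b]$, and $\lambda_b$ is its length. The number of blocks is polynomial in the input size and $1/\epsilon$.

An \emph{option} is a triple $e=(i,j,c)$ with $p_{ij}<\infty$ and $1\le c\le L$. We put $p_e=p_{ij}$, $r_e=r_{ij}$, $w_e=w_{ij}$ and $D_e=t_c$. Let $E_j$ be the set of options of job $j$, and $E^i$ the set of options on machine $i$.

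The variable $x_e$ indicates that $j$ runs on $i$ and finishes in block $c$. For each block $b\le c$ with $t_{b-1}\ge r_e$, the variable $z_{eb}$ is the amount of processing that this option receives in block $b$. All variables are non-negative.
\begin{align}
\min\quad \sum_e w_eD_ex_e& \label{lp}\\
\sum_{e\in E_j}x_e&=1 &&\forall j\in J \label{lp:job}\\
\sum_b z_{eb}&=p_ex_e &&\forall e \label{lp:size}\\
z_{eb}&\le\lambda_bx_e &&\forall e,b \label{lp:rate}\\
\sum_{e\in E^i}z_{eb}&\le\lambda_b &&\forall i\in M,\ \forall b \label{lp:cap}
\end{align}

\begin{claim}\label{claim:relax}
The value of LP~\eqref{lp} is at most $(1+\epsilon)\opt$.
\end{claim}
\begin{proof}
Take an optimum schedule that ends by $T$. For each job $j$, set $x_e=1$ for the option given by its machine and the block containing $C_j$. Let $z_{eb}$ be the time for which $j$ runs in block $b$. Release dates are endpoints of blocks, so only existing variables are used, and all constraints hold. Since $C_j\ge p_{\min}$, we have $D_e\le(1+\epsilon)C_j$.
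\end{proof}

\subsection{Rates and Keys}

We solve the LP and discard the options with $x_e=0$.

\begin{definition}
The \emph{rate} of option $e$ at a time $u$ in block $b$ is $\rho_e(u):=z_{eb}/(\lambda_bx_e)$. It is $0$ if the variable $z_{eb}$ does not exist, or if $u$ lies in no block. The \emph{progress} of $e$ at time $t$ is
\[
\eta_e(t):=\frac1{p_e}\int_0^t\rho_e(u)\,du .
\]
For $\theta\in(0,1]$, let $\tau_e(\theta):=\min\{t:\eta_e(t)\ge\theta\}$.
\end{definition}

\begin{claim}\label{claim:rates}
The following statements hold.
\begin{enumerate}
\item[(a)] For every option $e$, the function $\rho_e$ takes values in $[0,1]$, vanishes outside $[r_e,D_e]$, and has integral $p_e$.
\item[(b)] For every machine $i$ and all times $u$ and $t$, we have $\sum_{e\in E^i}x_e\rho_e(u)\le1$ and $\sum_{e\in E^i}x_ep_e\eta_e(t)\le t$.
\item[(c)] $\tau_e(\theta)\le t$ if and only if $\theta\le\eta_e(t)$. Moreover, $\eta_e(\tau_e(\theta))=\theta$ and $r_e\le\tau_e(\theta)\le D_e-(1-\theta)p_e$.
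\end{enumerate}
\end{claim}
\begin{proof}
Statement (a) follows from \eqref{lp:size} and \eqref{lp:rate}. The first inequality in (b) is \eqref{lp:cap}, and the second is its integral.

For (c), note that $\eta_e$ is continuous and non-decreasing, and is $0$ until time $r_e$. After time $\tau_e(\theta)$, the option still receives $(1-\theta)p_e$ units of processing. It receives them at rate at most $1$ and before time $D_e$.
\end{proof}

\subsection{The Rounding Algorithms}

Both algorithms take as a parameter a distribution on $(0,1]$. We denote its distribution function by $F$ and its mean by $\mu$. They are described in Algorithm~\ref{alg:round}, where ties between keys are broken by a fixed order on the jobs.

\begin{algorithm}[h]
\caption{Rounding with offset distribution $F$}\label{alg:round}
\begin{algorithmic}[1]
\For{every job $j$, independently}
  \State choose $e_j\in E_j$ with probabilities $(x_e)_{e\in E_j}$, and assign $j$ to the machine of $e_j$
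  \State independently draw $\theta_j$ from $F$, and give $j$ the \emph{key} $\tau_j:=\tau_{e_j}(\theta_j)$
\EndFor
\For{every machine $i$}
  \State \emph{non-preemptive version:} take the jobs of $i$ in increasing order of keys, and start each job $j$ at the later of $\tau_j$ and the completion time of the previous job
  \State \emph{preemptive version:} at every moment, run the job with the smallest key among the released and unfinished jobs of $i$
\EndFor
\end{algorithmic}
\end{algorithm}

The non-preemptive schedule is feasible because no key is smaller than the corresponding release date.

\subsection{Helper Lemmas}

The first lemma is deterministic. It says that a machine which never idles unnecessarily does at least as much work as any given family of rates would allow.

\begin{lemma}\label{lem:work}
Let $H$ be a set of jobs on one machine. Each $k\in H$ has a size $p_k$ and becomes available at a time $a_k\le t$. For each $k\in H$, let $\pi_k:[0,t]\to[0,1]$ be a function that vanishes before $a_k$ and has integral at most $p_k$.

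Let $\emptyset\ne S\subseteq H$. Consider a schedule that runs no job of $S$ before it is available, and runs some job of $S$ whenever one is available and unfinished. Then all jobs of $S$ are finished by time
\[
t+\sum_{k\in H}p_k-\int_0^t\Big(1-\prod_{k\in H}\big(1-\pi_k(u)\big)\Big)du .
\]
\end{lemma}
\begin{proof}
Let $[s,C]$ be the last maximal interval in which the machine works on $S$. Only jobs with $a_k\ge s$ run in this interval, so $s\le t$. We get
\[
C\le s+\sum_{k\in H}p_k-\sum_{k\in H:\,a_k<s}p_k\le t+\sum_{k\in H}p_k-\int_0^s\sum_{k\in H}\pi_k(u)\,du-(t-s).
\]
It remains to note that $1-\prod_k(1-\pi_k(u))\le\min\{1,\sum_k\pi_k(u)\}$.
\end{proof}

The second lemma evaluates the integrand in expectation. Throughout the paper,
\[
g(y):=1-\ee^{-y}.
\]

\begin{lemma}\label{lem:cover}
Fix a machine $i$, a job $j$ and a time $u$. Let $O:=E^i\setminus E_j$, and let $\phi_e\in[0,1]$ for every $e\in O$. For $k\ne j$, let $Y_k:=\rho_{e_k}(u)$ if $e_k\in O$ and $\theta_k\le\phi_{e_k}$, and let $Y_k:=0$ otherwise. Then
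\[
\E\Big[1-\prod_{k\ne j}(1-Y_k)\Big]\ \ge\ \sum_{e\in O}x_e\rho_e(u)\,g\big(F(\phi_e)\big).
\]
Moreover, the right side is at most $g(1)$.
\end{lemma}
\begin{proof}
The variables $Y_k$ are independent, and $\sum_k\E[Y_k]=\sum_{e\in O}x_e\rho_e(u)F(\phi_e)$. So the left side is
\[
1-\prod_{k\ne j}\big(1-\E[Y_k]\big)\ \ge\ g\Big(\sum_{e\in O}x_e\rho_e(u)F(\phi_e)\Big).
\]
By Claim~\ref{claim:rates}(b), the coefficients $x_e\rho_e(u)$ sum to at most $1$. Since $g$ is concave and $g(0)=0$, Jensen's inequality gives the first statement. The second follows from the same bound on the coefficients, because $g$ is increasing.
\end{proof}

\section{An Upper Bound on the Completion Time of a Job}\label{sec:bound}

In this section we fix a job $j$ and an option $f\in E_j$, which lies on some machine $i$. We write $p=p_f$ and $D=D_f$. Note that $p\le D$ by Claim~\ref{claim:rates}(a).

We condition on $e_j=f$ and on $\theta_j=\theta$, and we let $t:=\tau_f(\theta)$ be the key of $j$. This does not affect the random choices of the other jobs. We use $\widehat\E$ for the expectation under this conditioning.

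Let $O:=E^i\setminus E_j$. Let $K$ be the random set of jobs $k\ne j$ that are assigned to $i$ and have $\tau_k\le t$. By Claim~\ref{claim:rates}(c),
\begin{equation}\label{eq:volume}
\widehat\E\Big[\sum_{k\in K}p_{ik}\Big]=\sum_{e\in O}x_ep_eF\big(\eta_e(t)\big).
\end{equation}

\begin{lemma}\label{lem:nonpmtn}
Suppose that $\beta\ge0$ satisfies
\begin{equation}\label{cond:nonpmtn}
F(\eta)-\int_0^\eta g(F(y))\,dy\le\beta\eta\qquad\text{for all }\eta\in[0,1].
\end{equation}
Then the non-preemptive algorithm has $\E[C_j\mid e_j=f]\le\big(1+\max\{\beta,(1+\beta)\mu\}\big)D$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:work} with $H=K\cup\{j\}$, and with $S$ consisting of $j$ and the jobs that precede it on $i$. A job $k$ becomes available at its key. We let $\pi_k(u)=\rho_{e_k}(u)$ for $u\ge\tau_k$ and $\pi_k(u)=0$ for $u<\tau_k$. In particular, $\pi_j$ vanishes on $[0,t)$.

Fix $u<t$. A job $k\ne j$ on machine $i$ has $\tau_k\le u$ if and only if $\theta_k\le\eta_{e_k}(u)$, and in that case it belongs to $K$. So Lemma~\ref{lem:cover} applies with $\phi_e=\eta_e(u)$. Together with \eqref{eq:volume}, it gives
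\[
\widehat\E[C_j]\le t+p+\sum_{e\in O}x_e\Big(p_eF(\eta_e(t))-\int_0^t\rho_e(u)\,g\big(F(\eta_e(u))\big)\,du\Big).
\]
The substitution $y=\eta_e(u)$ turns the integral into $p_e\int_0^{\eta_e(t)}g(F(y))\,dy$. By \eqref{cond:nonpmtn} and Claim~\ref{claim:rates}(b),
\[
\widehat\E[C_j]\le t+p+\beta\sum_{e\in O}x_ep_e\eta_e(t)\le(1+\beta)t+p .
\]
Now we use $t\le D-p+\theta p$ and take the expectation over $\theta$:
\[
\E[C_j\mid e_j=f]\le(1+\beta)(D-p)+\big(1+(1+\beta)\mu\big)p .
\]
The lemma follows, since $D-p\ge0$.
\end{proof}

\begin{lemma}\label{lem:pmtn}
Suppose that $\beta\ge0$ satisfies
\begin{equation}\label{cond:pmtn}
F(\eta)-\eta\,g(F(\eta))\le\beta\eta\qquad\text{for all }\eta\in[0,1].
\end{equation}
Then the preemptive algorithm has $\E[C_j\mid e_j=f]\le\big(1+\max\{\beta,(\beta+g(1))\mu\}\big)D$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:work} with $H=K\cup\{j\}$, and with $S$ consisting of $j$ and the jobs on $i$ that have priority over it. This time a job $k\in H$ becomes available at its release date, and $r_{ik}\le\tau_k\le t$. We let $\pi_k=\rho_{e_k}$ on all of $[0,t]$.

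The integrand in Lemma~\ref{lem:work} is then
\[
\rho_f(u)+\big(1-\rho_f(u)\big)\Big(1-\prod_{k\in K}\big(1-\rho_{e_k}(u)\big)\Big).
\]
Put $G(u):=\sum_{e\in O}x_e\rho_e(u)\,g(F(\eta_e(t)))$. We apply Lemma~\ref{lem:cover} with $\phi_e=\eta_e(t)$. It shows that $G(u)\le g(1)$, and that the expectation of the integrand is at least
\[
\rho_f(u)+\big(1-\rho_f(u)\big)G(u)\ \ge\ G(u)+\big(1-g(1)\big)\rho_f(u).
\]
We have $\int_0^t\rho_f(u)\,du=\theta p$ and $\int_0^tG(u)\,du=\sum_{e\in O}x_ep_e\eta_e(t)\,g(F(\eta_e(t)))$. By \eqref{eq:volume}, \eqref{cond:pmtn} and Claim~\ref{claim:rates}(b),
\begin{align*}
\widehat\E[C_j]&\le t+p-\big(1-g(1)\big)\theta p+\sum_{e\in O}x_ep_e\Big(F(\eta_e(t))-\eta_e(t)\,g\big(F(\eta_e(t))\big)\Big)\\
&\le(1+\beta)t+p-\big(1-g(1)\big)\theta p .
\end{align*}
Using $t\le D-p+\theta p$ and taking the expectation over $\theta$, we obtain
\[
\E[C_j\mid e_j=f]\le(1+\beta)(D-p)+\big(1+(\beta+g(1))\mu\big)p .\qedhere
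\]
\end{proof}

\section{Analyzing the Approximation Ratios}\label{sec:ratio}

Suppose that $\E[C_j\mid e_j=f]\le\alpha D_f$ for every job $j$ and every $f\in E_j$. Then the expected cost is at most $\alpha\sum_fx_fw_fD_f$, which is at most $\alpha(1+\epsilon)\opt$ by Claim~\ref{claim:relax}. So it remains to choose the offset distributions.

In each case we draw $v$ uniformly from $(0,1)$ and set $\theta=\Theta(v)$. Here $\Theta$ is an increasing function with $\Theta(0)=0$ and $\Theta(1)<1$. Thus $F$ is the inverse of $\Theta$ on $[0,\Theta(1)]$ and equals $1$ afterwards, and $\mu=\int_0^1\Theta(v)\,dv$.

\subsection{The Preemptive Problem}

Let $\beta=0.59$ and $c=1+\beta$, and define
\[
\Theta(v):=\frac{v}{\beta+g(v)}=\frac{v}{c-\ee^{-v}} .
\]
Its first two derivatives are
\[
\Theta'(v)=\frac{c-(1+v)\ee^{-v}}{(c-\ee^{-v})^2},\qquad
\Theta''(v)=\frac{\ee^{-v}\big((v-2)c+(v+2)\ee^{-v}\big)}{(c-\ee^{-v})^3}.
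\]
Since $(1+v)\ee^{-v}\le1<c$, the function $\Theta$ is increasing. Also $\Theta(1)=1/(\beta+g(1))<1$.

The expression $(v-2)c+(v+2)\ee^{-v}$ has derivative $c-(1+v)\ee^{-v}>0$, and its value at $v=1$ is $3/\ee-c<0$. Hence $\Theta$ is concave on $[0,1]$.

For $\eta\le\Theta(1)$, the definition of $\Theta$ says that $F(\eta)=\eta\,(\beta+g(F(\eta)))$. So \eqref{cond:pmtn} holds with equality. For larger $\eta$, the left side of \eqref{cond:pmtn} decreases and the right side increases, so the condition continues to hold.

The midpoint rule overestimates the integral of a concave function. Therefore
\[
\mu\le\frac{\Theta(\frac18)+\Theta(\frac38)+\Theta(\frac58)+\Theta(\frac78)}4\le\frac{0.17668+0.41542+0.59257+0.74587}{4}<0.48264 .
\]
As $\beta+g(1)<1.22213$, we get $(\beta+g(1))\mu<0.59$. Lemma~\ref{lem:pmtn} now gives $\alpha=1.59$, which proves Theorem~\ref{thm:pmtn}.

\subsection{The Non-Preemptive Problem}

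Let $\beta=0.849$ and $c=1+\beta$, and define
\[
\Theta(v):=\int_0^v\frac{ds}{\beta+g(s)}=\frac1c\ln\frac{c\,\ee^v-1}{c-1}.
\]
This function is increasing, and $\Theta(1)<0.85$. On $[0,\Theta(1)]$, its inverse satisfies $F'=\beta+g(F)$ and $F(0)=0$. So \eqref{cond:nonpmtn} holds there with equality. Beyond $\Theta(1)$, the left side of \eqref{cond:nonpmtn} decreases.

To bound $\mu$, write $\ln(c\,\ee^v-1)=v+\ln c-\sum_{k\ge1}\ee^{-kv}/(kc^k)$ and integrate over $[0,1]$. This gives
\[
(1+\beta)\mu=\frac12+\ln\frac c{c-1}-\sum_{k\ge1}\frac{1-\ee^{-k}}{k^2c^k}.
\]
The logarithm is less than $0.77835$. All terms of the series are positive, and the first six are at least
\[
0.34187,\quad 0.06322,\quad 0.01670,\quad 0.00524,\quad 0.00183,\quad 0.00069 .
\]
These numbers add up to $0.42955$. Hence $(1+\beta)\mu\le0.8488<\beta$, and Lemma~\ref{lem:nonpmtn} gives $\alpha=1.849$. Taking $\epsilon$ small enough proves Theorem~\ref{thm:nonpmtn}.
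\medskip

\noindent{\bf Remark}\ \ Exact sampling of the offsets is not needed. Both distribution functions are Lipschitz. So for any $\delta>0$, we can replace $F$ by a distribution function $\tilde F$ with finitely many rational atoms and rational probabilities, such that $F-\delta\le\tilde F\le F$. Since $g$ is $1$-Lipschitz, \eqref{cond:nonpmtn} and \eqref{cond:pmtn} then hold with $\beta+\delta$ in place of $\beta$. The mean grows by at most $\delta$. Lemmas~\ref{lem:nonpmtn} and~\ref{lem:pmtn} hold for every distribution, so the ratios change by $O(\delta)$.

\section{The Limit of Independent Rounding}\label{sec:barrier}

In this section we prove Theorem~\ref{thm:barrier}. Let $a=0.6$ and $b=0.3$, and let $\nu$ be the measure on $[0,1]$ with density
\[
\ee^{a-t}\,\mathbf 1[t\le a]+\ee^{b-t}\,\mathbf 1[t\le b].
\]
For $0\le\theta\le c$, direct integration gives $\int_\theta^c\ee^{c-t}(1+\theta-t)\,dt=c-\theta$ and $\int_0^ct\,\ee^{c-t}\,dt=\ee^c-1-c$. Hence, for every $\theta\ge0$,
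\begin{equation}\label{eq:nu}
\int_{t>\theta}(1+\theta-t)\,d\nu(t)=(a-\theta)_++(b-\theta)_+ ,
\end{equation}
and
\[
R:=\int t\,d\nu(t)=\ee^a+\ee^b-2-a-b<0.272 .
\]

The instance has $m+1$ identical machines and two kinds of jobs.
\begin{itemize}
\item There are $m$ \emph{unit jobs}, each with size $1$, weight $1$ and release date $0$.
\item There are $N$ \emph{tiny jobs}, each with size $1/N^2$ and weight $(m+1)\nu([0,1])/N$. Their release dates are the $N$-quantiles of $\nu$.
\end{itemize}
We first let $N\to\infty$, and then $m\to\infty$.

We can give each unit job its own machine and put all tiny jobs on the remaining one. So $\opt\le(m+1)(1+R+o(1))$. Permuting the machines of an optimum schedule uniformly at random gives a convex combination of optimum assignments. In it, each job is on each machine with probability $1/(m+1)$.

Now round independently, and fix a machine. By the law of large numbers, the weight of its tiny jobs released in any interval $I$ converges in probability to $\nu(I)$, uniformly in $I$.

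Suppose the machine receives $n\ge1$ unit jobs and starts the first of them at time $\theta$. The unit jobs cost at least $n\theta+n(n+1)/2$. Every tiny job finishes after its release date $t$, and if $t>\theta$ it finishes after $1+\theta$. By \eqref{eq:nu}, the cost on the machine is therefore at least
\[
\frac{n(n+1)}2+R+n\theta+(a-\theta)_++(b-\theta)_+-o(1)\ \ge\ \frac{n(n+1)}2+R+a\,\mathbf 1[n\ge1]+b\,\mathbf 1[n\ge2]-o(1).
\]
The right side is also a lower bound when $n=0$.

As $m\to\infty$, the distribution of $n$ converges to the Poisson distribution with mean $1$. So the ratio of the expected cost to $\opt$ is at least
\[
1+\frac{1/2+a(1-1/\ee)+b(1-2/\ee)}{1+R}-o(1)\ \ge\ 1+\frac{0.958}{1.272}-o(1).
\]
This exceeds $1.75$ for large $m$ and $N$, which proves Theorem~\ref{thm:barrier}.

\section{Hardness of Approximation}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by two reductions from the following result.

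\begin{theorem}[H{\aa}stad \cite{Has01}]
Let $\delta>0$ be a constant. Consider a system of $m$ linear equations modulo $2$, each with exactly three distinct variables. It is NP-hard to distinguish the following two cases.
\begin{itemize}
\item Yes case: some assignment satisfies at least $(1-\delta)m$ equations.
\item No case: every assignment satisfies at most $(1/2+\delta)m$ equations.
\end{itemize}
\end{theorem}

\subsection{The Common Gadget}

Let $d_v\ge1$ be the number of equations that contain the variable $v$, so that $\sum_vd_v=3m$. For each variable $v$, we create two machines $(v,0)$ and $(v,1)$, and a \emph{variable job} that can run only on these two. If it is assigned to $(v,a)$, we say that $v$ has value $a$. We then call $(v,a)$ \emph{occupied} and $(v,1-a)$ \emph{free}.

An equation on the variables $v_1,v_2,v_3$ is violated by exactly four triples of values $(a_1,a_2,a_3)$. We call each of them a \emph{clause} of the equation. A \emph{clause job} for this clause can run only on the machines $(v_1,a_1)$, $(v_2,a_2)$ and $(v_3,a_3)$. A clause is \emph{blocked} if all three of its machines are occupied.

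\begin{claim}\label{claim:gadget}
A violated equation has exactly one blocked clause, and a satisfied equation has none. For a satisfied equation, three of the clauses have exactly one free machine each, and these machines belong to three different variables. All three machines of the fourth clause are free.
\end{claim}
\begin{proof}
The free machines of a clause correspond to the positions in which it differs from the actual values. If the equation is violated, the actual values form one of the clauses. If it is satisfied, the clauses are the triples that differ from the actual values in an odd number of positions.
\end{proof}

\subsection{The Basic Problem}

Let $N$ be a large constant integer. Put $h_v:=4Nd_v$ and $H:=\sum_vh_v=12Nm$. Each clause has $3N$ clause jobs of weight $1$, so there are $H$ clause jobs in total. The variable job of $v$ has weight $2h_v$. A job of weight $w$ that can run on a machine of $v$ has processing time $w/h_v$ there. All release dates are $0$.

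All jobs on a machine have the same Smith ratio, so their order does not matter. Jobs of weights $w_1,\dots,w_k$ on a machine of $v$ cost
\[
\frac1{2h_v}\Big(\big(\textstyle\sum_\ell w_\ell\big)^2+\sum_\ell w_\ell^2\Big).
\]
Suppose an assignment puts $s_v$ clause jobs on the occupied machine of $v$, and $f_v$ clause jobs on the free one. Then its cost is
\begin{equation}\label{eq:cost-basic}
\sum_v\Big(4h_v+2s_v+\frac{s_v^2+f_v^2}{2h_v}+\frac{s_v+f_v}{2h_v}\Big).
\end{equation}

\noindent{\bf Yes case}\ \ Place the variable jobs according to an assignment that violates at most $\delta m$ equations. For a satisfied equation, spread the jobs of each clause evenly over the free machines of that clause. By Claim~\ref{claim:gadget}, each of the three variables receives $3N+N=4N$ jobs, all on its free machine.

For a violated equation, spread the jobs of each clause evenly over all three of its machines. Each variable again receives $4N$ jobs.

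Thus $s_v+f_v=h_v$ for every $v$, and $\sum_vs_v\le12N\delta m=\delta H$. There are at most $3m=H/(4N)$ variables. So \eqref{eq:cost-basic} is at most
\[
\Big(\frac92+2\delta+\frac1{8N}\Big)H .
\]

\noindent{\bf No case}\ \ Take any assignment of the jobs, and write $\sum_vs_v=\phi H$. Then $\sum_vf_v=(1-\phi)H$. The values of the variables violate at least $(1/2-\delta)m$ equations. Each of these has a blocked clause, whose $3N$ jobs must be on occupied machines. Hence $\phi\ge1/8-\delta/4$.

By the Cauchy--Schwarz inequality, $\sum_vs_v^2/h_v\ge\phi^2H$ and $\sum_vf_v^2/h_v\ge(1-\phi)^2H$. So \eqref{eq:cost-basic} is at least
\[
\Big(4+2\phi+\frac{\phi^2+(1-\phi)^2}2\Big)H=\Big(\frac92+\phi+\phi^2\Big)H .
\]

As $\delta\to0$ and $N\to\infty$, the ratio between the two cases tends to $(\frac92+\frac18+\frac1{64})/\frac92=\frac{33}{32}$. This proves the first statement of Theorem~\ref{thm:hard}.

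\subsection{The Non-Preemptive Problem with Release Dates}

Again let $N$ be a large constant integer. For $k=1,\dots,N$, define
\[
t_k:=\frac k{2N},\qquad \omega_k:=\frac1{N(1-t_k)} .
\]
Note that $\sum_k\omega_k\le2$.

The variable job of $v$ has size $1$, release date $0$ and weight $d_v$. For each clause and each $k$, there is one clause job with release date $t_k$, weight $\omega_k$ and size $\delta/(4Nm)$. The clause jobs have total size $\delta$. Put
\[
B:=3+4\sum_{k=1}^N\omega_kt_k .
\]
The sum is a Riemann sum, and as $N\to\infty$,
\[
B\ \to\ 3+8\int_0^{1/2}\frac t{1-t}\,dt=8\ln2-1 .
\]

\noindent{\bf Yes case}\ \ Place the variable jobs according to an assignment that violates at most $\delta m$ equations, and start them all at time $0$. They cost $3m$.

The jobs of a clause that is not blocked go to one of its free machines, where they run in order of release dates. Such a job with release date $t_k$ finishes by $t_k+\delta$. The jobs of the at most $\delta m$ blocked clauses run after a variable job, and finish by $1+\delta$. The total cost is at most $(B+10\delta)m$.
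\medskip

\noindent{\bf No case}\ \ Take any schedule, and let $\theta_v$ be the start time of the variable job of $v$. Call $v$ \emph{$k$-late} if $\theta_v\ge t_k$. Let $\Lambda_k$ be the sum of $d_v$ over the $k$-late variables. Let $V_k$ be the number of violated equations that contain no $k$-late variable.

\begin{claim}\label{claim:late}
For every $k$, we have $V_k\ge m/2-\Lambda_k/2-\delta m$.
\end{claim}
\begin{proof}
Let $m'\le\Lambda_k$ be the number of equations that contain a $k$-late variable. Give the $k$-late variables independent uniformly random values, and keep the other values. The expected number of violated equations is then $V_k+m'/2$. In the No case, this is at least $(1/2-\delta)m$.
\end{proof}

Consider an equation counted by $V_k$, and its blocked clause. Each of the three machines of this clause starts its variable job before $t_k$, and so is busy throughout $[t_k,1]$. Hence the $k$-th job of the clause finishes after time $1$. Every clause job finishes after its release date. So the clause jobs cost at least
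\[
4m\sum_k\omega_kt_k+\sum_k\omega_k(1-t_k)V_k=4m\sum_k\omega_kt_k+\frac1N\sum_kV_k .
\]
Next, $\theta_v$ is at least $\frac1{2N}$ times the number of indices $k$ for which $v$ is $k$-late. So the variable jobs cost
\[
\sum_vd_v(1+\theta_v)\ \ge\ 3m+\frac1{2N}\sum_k\Lambda_k .
\]
We add the two bounds and apply Claim~\ref{claim:late}. The terms $\Lambda_k$ cancel, and the total cost is at least
\[
Bm+\frac1N\sum_{k=1}^N\Big(V_k+\frac{\Lambda_k}2\Big)\ \ge\ \Big(B+\frac12-\delta\Big)m .
\]

As $\delta\to0$ and $N\to\infty$, the ratio between the two cases tends to $1+\frac1{16\ln2-2}$. Since $16\ln2-2<9.0904<1/0.11$, this limit is greater than $1.11$. This completes the proof of Theorem~\ref{thm:hard}.

\section{Discussions}\label{sec:discuss}

With release dates, the best achievable ratio now lies between $1.11$ and $1.85$ for the non-preemptive problem, and between $33/32$ and $1.59$ for the preemptive one. For independent rounding, the ranges are much narrower: from $1.75$ to $1.85$, and from $1.5$ to $1.59$.

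Large further gains therefore need dependent rounding. The instance of Section~\ref{sec:barrier} shows two separate sources of loss. Long jobs collide with each other, and short heavy jobs land on machines that already hold a long job. Negative correlation within groups, as used in \cite{BSS21,Har25,Li25}, addresses the first source. Addressing the second seems to require many short jobs to move together, which would make them positively correlated. It would be interesting to find a rounding scheme that handles both while keeping a bound like Lemma~\ref{lem:cover}.

On the hardness side, our bound $33/32$ for the basic problem is still below the known integrality gap of the configuration LP. Whether the hardness can be raised to that gap is open. It is also open whether release dates make the problem strictly harder to approximate.

\end{document}
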